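\documentclass{ws-procs9x6-cpt16}
\begin{document}

\newcommand*\prt{\partial}
\newcommand*\ip[2]{\langle #1,#2\rangle}
\newcommand*\ee[1]{10^{-#1}}
\newcommand*\nn[2]{#1{\times}10^{-#2}}

\title{Spacetime Variation of Lorentz-Violation Coefficients\\
at Solar-System Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Lorentz-violation coefficient with nonzero derivatives changes along the
path of a laboratory. We use this effect, together with the force that
$a_\mu$ exerts on neutral matter, to bound uniform derivatives of the
Standard-Model Extension (SME) fields $a_\mu$ and $b_\mu$ with published
data. Of the 96 first derivatives for electrons, protons, and neutrons,
exactly 60 are observable. We improve every previously tabulated sensitivity
except the one for $\mathrm{div}\,\vec a$, which cannot be measured. The gain
is 3 to 18 orders of magnitude for $a_\mu$ and 19 or more for $b_\mu$, whose
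spatial gradients are bounded at levels down to $\nn{4}{58}$~GeV$^2$.
\end{abstract}

\bodymatter

\section{Introduction}
Coefficients of the SME\cite{sme} generally cannot be constant in curved
spacetime.\cite{akgravity} Lane\cite{lane} matched the terms containing
$\prt_\mu a_\nu$ and $\prt_\mu b_\nu$ in the nonrelativistic hamiltonian to
constant coefficients and obtained sensitivities no better than
$\ee{34}$~GeV$^2$. We know of no later improvement. Kosteleck\'y and
Li\cite{kl} have since bounded a different type of position dependence, in
which the coefficients follow the gravitational potential.

In Lane's method a derivative is multiplied by the Compton wavelength $1/m$.
The same derivative also enters the terms that contain no explicit
derivative, and there it is multiplied by the distance that the experiment
travels. This work extracts the resulting bounds and determines which
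derivatives can be measured at all.

Several ingredients are borrowed. Earth's motion has been proposed as a probe
of gradients of scalar constants.\cite{bf} The force due to $a_\mu$ appears
in Ref.~\refcite{kt}, and torsion experiments have been used to constrain
oscillating vector and spin-coupled backgrounds.\cite{dm} The field
redefinitions below are standard.\cite{sme,akgravity,holdom} All numerical
results are arithmetic on published measurements.

\section{Nonrelativistic Hamiltonian}
We take minimally coupled Dirac fermions $w=e,p,n$ in a fixed spacetime of
signature $(+,-,-,-)$ and keep the photon dynamical:
\begin{eqnarray}
S&=&\int d^4x\sqrt{-g}\,\Big\{\sum_w\overline\psi_w\big[
\gamma^\mu(i\nabla_\mu-q_wA_\mu-a^w_\mu)
-b^w_\mu\gamma_5\gamma^\mu-m_w\big]\psi_w\nonumber\\
&&\hspace{2.2cm}-\tfrac14F_{\mu\nu}F^{\mu\nu}\Big\}.
\label{action}
\end{eqnarray}
Here $\gamma^\mu$ includes the vierbein. We work to first order in $a_\mu$
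and $b_\mu$. The metric fluctuation changes the signals below by a relative
amount of order $\ee{8}$, so we omit it when computing them.

Drop the label $w$, and let $\vec a$ and $\vec b$ have upper indices. Define
\begin{equation}
\vec\pi=\vec p-q\vec A-\vec a,\qquad
\vec E=-\vec\nabla a^0-\prt_0\vec a,\qquad
\vec B=\vec\nabla\times\vec a .
\end{equation}
Thus $\vec E$ and $\vec B$ are the components of
$f_{\mu\nu}=\prt_\mu a_\nu-\prt_\nu a_\mu$. The Dirac hamiltonian is
$m\gamma^0+{\cal E}+{\cal O}$, with even part
${\cal E}=qA^0+a^0+\vec\Sigma\cdot\vec b$ and odd part
${\cal O}=\gamma_5(\vec\Sigma\cdot\vec\pi-b^0)$. The Foldy-Wouthuysen
transformation\cite{fw} turns it into
\begin{displaymath}
m\gamma^0+{\cal E}+\frac{\gamma^0{\cal O}^2}{2m}
-\frac{[{\cal O},[{\cal O},{\cal E}]+i\prt_0{\cal O}]}{8m^2}+O(m^{-3}).
\end{displaymath}
Put $\Pi=\vec\sigma\cdot\vec\pi$, $\vec E'=q\vec E_{\rm em}+\vec E$, and
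$\vec B'=q\vec B_{\rm em}+\vec B$. Omitting terms with two derivatives on a
field, the particle block is
\begin{eqnarray}
H_{\rm NR}&=&m+qA^0+a^0+\frac{\vec\pi^2-\vec\sigma\cdot\vec B'}{2m}
-\frac{\vec\sigma\cdot(\vec E'\times\vec\pi-\vec\pi\times\vec E')}{8m^2}
\nonumber\\
&&+\vec\sigma\cdot\vec b-\frac{\{b^0,\Pi\}}{2m}
+\frac{2\Pi(\vec\sigma\cdot\vec b)\Pi-\{\Pi^2,\vec\sigma\cdot\vec b\}}{8m^2}.
\label{hnr}
\end{eqnarray}
The fields in Eq.~(\ref{hnr}) are evaluated at the position of the particle.

Our physical assumption is that the first derivatives are constant in the
Sun-centered frame $(T,X,Y,Z)$ along the laboratory's path while data are
taken. This is the situation in which they mimic constant coefficients, as in
Ref.~\refcite{lane}. Integration along the path gives
\begin{equation}
b^\mu=\bar b^\mu+T\,\prt_Tb^\mu+X^K\prt_Kb^\mu ,
\label{linear}
\end{equation}
with arbitrary constants $\bar b^\mu$. Table~\ref{dominant} lists the leading
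effect of each derivative, as derived in the next section.

\begin{table}
\tbl{Leading effect of each of the 96 first derivatives.}
{\begin{tabular}{lcl}
Derivative & Number & Effect\\ \hline
$\prt_{(\mu}a_{\nu)}$ & 30 & none\\
$f^w_{\mu\nu}\propto q_w$ & 6 & none\\ \hline
$f^{e}_{TJ}+f^{p}_{TJ}$, $f^n_{TJ}$ & 6 & force on neutral matter\\
$f^{e}_{JK}+f^{p}_{JK}$, $f^n_{JK}$ & 6 &
 velocity-dependent force, gyroscope drift\\
$\prt_Kb_J$ & 27 & annual change of spin energy\\
$\prt_Tb_J$ & 9 & linear drift of spin energy\\
$\prt_Kb_T$ & 9 & constant and semiannual spin energy\\
$\prt_Tb_T$ & 3 & annual spin energy with drifting amplitude
\end{tabular}}
\label{dominant}
\end{table}

\section{Analysis}
\subsection{Hermiticity and Observability}
Each term in Eq.~(\ref{hnr}) is hermitian. Imaginary derivative terms arise
only if the momenta are moved to the right, as in
\begin{displaymath}
-\tfrac12\{b^0,p_j\}=-b^0p_j+\tfrac i2\prt_jb^0 .
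\end{displaymath}
Reference~\refcite{lane} estimated sensitivities from such terms, and marked
them with parentheses, by supposing that they indicate real energy shifts of
similar size. For a bound system these shifts can be evaluated, and they
vanish.

Consider a level that is degenerate only under rotations, in a system whose
internal dynamics conserves P and T. Work in its rest frame, and measure
$\vec r$ from the center of mass. With
$j^\mu=\overline\psi\gamma_5\gamma^\mu\psi$, the perturbation is
\begin{equation}
\delta H=b_\mu({\rm c.m.})\int d^3r\,j^\mu
+\prt_kb_\mu\int d^3r\,r^kj^\mu .
\end{equation}
The operators $\int j^0$ and $\int r^kj^l$ are odd under P, so they vanish
within the level. The operator $\int r^kj^0$ is a vector, so within the level
it is a real multiple of the angular momentum $J^k$ by the Wigner-Eckart
theorem. It is even under T, whereas $J^k$ is odd, so that multiple is zero.
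Only $\int j^l\propto J^l$ remains. This argument holds to all orders in the
internal momenta.

The system therefore responds to the rest-frame value of $\vec b$ at its
center of mass. For spin $1/2$ and a velocity $\vec\beta$, to first order in
$\beta$,
\begin{equation}
\delta H=\sum_w\kappa_w\,\vec\sigma\cdot\vec S^w,\qquad
\vec S=\vec b-b^T\vec\beta ,
\label{spin}
\end{equation}
where $\kappa_w$ is the spin fraction carried by species $w$.

For $a_\mu$, substitute $\psi_w\to e^{-i\lambda_w}\psi_w$ and
$A_\mu\to A_\mu-C_\mu$ in Eq.~(\ref{action}). The fermion terms keep their
form, with
\begin{equation}
a^w_\mu\to a^w_\mu-\prt_\mu\lambda_w-q_wC_\mu .
\label{redef}
\end{equation}
If $C_\mu$ solves the source-free Maxwell equations, the photon term changes
only by a total derivative and a term independent of the dynamical fields.
This equivalence is exact in curved spacetime.

Quadratic functions $\lambda_w$ remove all 30 components
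$\prt_{(\mu}a^w_{\nu)}$. In particular, no experiment can bound
$\mathrm{div}\,\vec a$. A linear $C_\mu$, which is a Maxwell solution in the
flat approximation, removes the six components of $f^w_{\mu\nu}$ proportional
to charge. They are indistinguishable from an ambient electromagnetic field.
The surviving combinations are
\begin{equation}
f^{ep}_{\mu\nu}=f^e_{\mu\nu}+f^p_{\mu\nu},\qquad f^n_{\mu\nu}.
\end{equation}
Consistently, a uniform $\vec B^e$ couples to orbital angular momentum plus
twice the spin. That sum vanishes by design in the pendulum of
Ref.~\refcite{heckel}, so the pendulum does not provide the bound on
$\mathrm{curl}\,\vec a^{\,e}$ attributed to it in Ref.~\refcite{lane}.

The Heisenberg equation for Eq.~(\ref{hnr}) gives each constituent of an
unpolarized body the force $\vec E'+\vec v\times\vec B'$. Internal forces
cancel in the sum, and in a stationary internal state each species has the
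mean velocity of the body. Neutral matter with $Z$ protons and $N$ neutrons
per mass $M$ thus has the extra acceleration
\begin{equation}
\vec{\cal A}=\frac ZM(\vec E^{ep}+\vec\beta\times\vec B^{ep})
+\frac NM(\vec E^n+\vec\beta\times\vec B^n).
\label{force}
\end{equation}
Summing the torques in a homogeneous spinning sphere gives Larmor precession
of its axis with angular velocity
\begin{equation}
\vec\omega_L=-(Z\vec B^{ep}+N\vec B^n)/2M .
\label{larmor}
\end{equation}

Varying composition and velocity in Eq.~(\ref{force}) determines all 12
components of $f^{ep}$ and $f^n$. Varying species, event, and velocity in
Eq.~(\ref{spin}) determines all 48 derivatives $\prt_\mu b^w_\nu$. Hence
exactly 60 first derivatives are observable.

\subsection{Sensitivity of Completed Experiments}
As in Ref.~\refcite{lane}, one derivative is taken to be nonzero at a time.
Unless stated otherwise, all four constants $\bar b^\mu$ are left free, so
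the bounds do not depend on the origin of coordinates. From a result
$x\pm\sigma$ we take the bound $|x|+2\sigma$.

We treat Earth's orbit as a circle, with $s=\sin\Omega T$,
$c=\cos\Omega T$, and obliquity $\eta=23.44^\circ$:
\begin{equation}
\vec X=-R\,(c,\ s\cos\eta,\ s\sin\eta),\qquad
\vec\beta=\beta\,(s,\ -c\cos\eta,\ -c\sin\eta).
\label{orbit}
\end{equation}
Here $R=7.58\times10^{26}$~GeV$^{-1}$, $\beta=9.94\times\ee{5}$, and
$\Omega=\beta/R=1.31\times\ee{31}$~GeV. One year is
$\tau=4.79\times10^{31}$~GeV$^{-1}$. Earth's radius and rotational velocity
are neglected.

\subsubsection{Neutron and proton $b_\mu$}
The $^{129}$Xe/$^3$He maser experiment\cite{cane} reports sidereal amplitudes
$\delta\nu_X$ and $\delta\nu_Y$ for four runs. With the published calibration
for a valence neutron, and up to a common sign,
\begin{equation}
(\delta\nu_X,-\delta\nu_Y)=K(S^X,S^Y),\qquad
K=8.46\times10^{32}\ {\rm nHz/GeV}.
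\end{equation}
Table~\ref{data} lists these data as $y=(y_X;y_Y)$ in units of 100~nHz. This
unit corresponds to $S_0=1.182\times\ee{31}$~GeV.

\begin{table}
\tbl{Maser data from Table I of Ref.~\protect\refcite{cane}, with $t=T/\tau$.}
{\begin{tabular}{lrrrrr}
Mean date & $t$ & $s$ & $c$ & $y_X$ & $y_Y$\\ \hline
15 Apr 1999 & $-0.931$ & $0.421$ & $0.907$ & $1.56\pm0.90$ & $-0.37\pm0.90$\\
15 Sep 1999 & $-0.512$ & $0.075$ & $-0.997$ & $-1.00\pm1.12$ & $1.62\pm1.48$\\
10 Mar 2000 & $-0.027$ & $-0.171$ & $0.985$ & $0.42\pm0.86$ & $-0.25\pm0.76$\\
22 Apr 2000 & $0.090$ & $0.538$ & $0.843$ & $1.25\pm0.80$ & $0.25\pm0.99$
\end{tabular}}
\label{data}
\end{table}

Insert Eqs.~(\ref{linear}) and (\ref{orbit}) into Eq.~(\ref{spin}). The
constants $\bar b^X$ and $\bar b^Y$ give an offset in each channel, and
$\bar b^T$ gives a multiple of $u=(-s;\,c\cos\eta)$. A derivative $D$ gives
$\alpha h$, where $|\alpha|=|D|\ell/S_0$. The functions $h$ and baselines
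$\ell$ are listed in Table~\ref{fits}.

With weights $w_i=\sigma_i^{-2}$, the two offsets are eliminated by using the
inner product
\begin{equation}
\ip{h}{k}=\sum_{X,Y}\left[\sum_iw_ih_ik_i
-\frac{(\sum_iw_ih_i)(\sum_iw_ik_i)}{\sum_iw_i}\right].
\end{equation}
It gives $\ip uu=1.714$ and $\ip uy=-2.148$. Minimizing $\chi^2$ over
$\bar b^T$ and $\alpha$ then yields
\begin{equation}
\alpha=\frac1F\left(\ip hy-\frac{\ip hu\ip uy}{\ip uu}\right)
\pm\frac1{\sqrt F},\qquad
F=\ip hh-\frac{\ip hu^2}{\ip uu}.
\label{gls}
\end{equation}

\begin{table}
\tbl{Evaluation of Eq.~(\ref{gls}) for the neutron. Bounds are in GeV$^2$ and
are rounded up. A second line gives the $Z$ derivative, which has the same
$h$ as the line above it.}
{\footnotesize\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{lllrrrrc}
$D$ & $h$ & $\ell$ & $\ip hh$ & $\ip hu$ & $\ip hy$ & $\alpha$ & Bound\\ \hline
$\prt_Xb_X$ & $(c;0)$ & $R$ & 2.442 & $-0.178$ & 2.553 & $0.96\pm0.64$ & $\nn{4}{58}$\\
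$\prt_Yb_X$ & $(s;0)$ & $R\cos\eta$ & 0.429 & $-0.429$ & 0.827 & $0.90\pm1.76$ & $\nn{8}{58}$\\
$\prt_Zb_X$ & & $R\sin\eta$ & & & & & $\nn{2}{57}$\\
$\prt_Xb_Y$ & $(0;c)$ & $R$ & 1.526 & 1.400 & $-1.439$ & $0.82\pm1.62$ & $\nn{7}{58}$\\
$\prt_Yb_Y$ & $(0;s)$ & $R\cos\eta$ & 0.421 & 0.020 & 0.055 & $0.19\pm1.54$ & $\nn{6}{58}$\\
$\prt_Zb_Y$ & & $R\sin\eta$ & & & & & $\nn{2}{57}$\\ \hline
$\prt_Xb_T$ & $(sc;-c^2\cos\eta)$ & $\beta R$ & 0.428 & $-0.330$ & 0.900 & $1.33\pm1.66$ & $\nn{8}{54}$\\
$\prt_Yb_T$ & $(s^2;-sc\cos\eta)$ & $\beta R\cos\eta$ & 0.369 & $-0.260$ & 0.442 & $0.35\pm1.74$ & $\nn{7}{54}$\\
$\prt_Zb_T$ & & $\beta R\sin\eta$ & & & & & $\nn{2}{53}$\\ \hline
$\prt_Tb_X$ & $(t;0)$ & $\tau$ & 0.866 & 0.083 & $-0.152$ & $-0.06\pm1.08$ & $\nn{6}{63}$\\
$\prt_Tb_Y$ & $(0;t)$ & $\tau$ & 0.796 & 0.179 & 0.113 & $0.43\pm1.13$ & $\nn{7}{63}$\\
$\prt_Tb_T$ & $tu$ & $\beta\tau$ & 0.889 & $-0.561$ & 1.053 & $0.50\pm1.19$ & $\nn{8}{59}$
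\end{tabular}}
\label{fits}
\end{table}

No amplitude differs significantly from zero. As a check, fit $s$ and $c$
together in the $X$ channel, without $u$. The amplitudes are $154\pm155$~nHz
and $93\pm65$~nHz. Division by $-K\beta$ reproduces the published boost
parameters $(-1.8\pm1.9)\times\ee{27}$~GeV and
$(-1.1\pm0.8)\times\ee{27}$~GeV.

Reference~\refcite{lane} uses symmetric and antisymmetric parts, each defined
with a factor $1/2$. The $YZ$ and $ZX$ parts are bounded by the entries for
$\prt_Zb_Y$ and $\prt_Zb_X$. For $\prt_Xb_Y=\pm\prt_Yb_X$, the signal is
proportional to
\begin{displaymath}
(\pm s\cos\eta;\,c)=u\sec\eta+(\sec\eta\pm\cos\eta)\,(s;0).
\end{displaymath}
The second row of Table~\ref{fits} therefore applies with
$\ell=R(\sec\eta\pm\cos\eta)$.

Proton bounds follow from the proton spin content of the two nuclei, as is
known for constant coefficients.\cite{sf} The maser measures
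$\kappa^{\rm He}_w-2.75\,\kappa^{\rm Xe}_w$, which equals $-1.75$ for a
valence neutron. Nuclear calculations\cite{nuclear} give
$(\kappa_n,\kappa_p)=(0.86,-0.056)$ for $^3$He and $(0.66,0.020)$ for
$^{129}$Xe. The combination is then $-0.95$ for neutrons and $-0.11$ for
protons. In this model the neutron bounds weaken by a factor 1.8, and the
proton bounds are 16 times those in Table~\ref{fits}.

\subsubsection{Electron $b_\mu$}
The spin-pendulum data\cite{heckel} were fitted to
$-\sigma^JC_{JK}v^K$, where $\vec v$ is $\vec\beta$ plus the Sun's velocity
relative to the microwave background. All nine $C_{JK}$ were bounded at
$\ee{17}$ to $\ee{18}$~eV. We use only the weaker level, $\ee{26}$~GeV, and
quote orders of magnitude.

The Sun's velocity has a component normal to the ecliptic. This fit therefore
spans an arbitrary constant and arbitrary annual harmonics in each $S^J$.
Let $\hat y=(0,\cos\eta,\sin\eta)$. Equation~(\ref{orbit}) gives
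$X^X=\beta^y/\Omega$ and $X^y=-\beta^X/\Omega$, so matching the annual terms
yields
\begin{equation}
\prt_yb^J=\Omega\,(C_{JX}-\bar b^T\delta^J_X),\qquad
\prt_Xb^J=-\Omega\,(C_{Jy}-\bar b^T\hat y^J),
\label{dictionary}
\end{equation}
where $\prt_y=\cos\eta\,\prt_Y+\sin\eta\,\prt_Z$ and
$C_{Jy}=C_{JK}\hat y^K$. A test of boost invariance is thus also a
measurement of gradients, with conversion factor $\Omega$.

Eliminating $\bar b^T$ leaves five gradient combinations that are bounded
simultaneously. Each single component $\prt_Kb_J$, and each symmetric or
antisymmetric part, contributes to at least one of them. The least favorable
case is $\prt_{[X}b_{Y]}$, for which
\begin{displaymath}
|\prt_{[X}b_{Y]}|\sin^2\eta=\Omega\,|C_{XX}\cos\eta-C_{Yy}| .
\end{displaymath}
All nine spatial gradients are therefore bounded at $\ee{56}$~GeV$^2$.

For time derivatives we compare two experiments. Reference~\refcite{hou},
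published in May 2003, bounds the equatorial and axial parts of $\vec S^e$
by about $\nn{3}{29}$~GeV and $\nn{7}{28}$~GeV. The data of
Ref.~\refcite{heckel} begin in August 2004 and give null results about a
hundred times tighter. The contribution of $\bar b^T$ is at most about
$\ee{30}$~GeV by Eq.~(\ref{dictionary}). Dividing by the minimum separation
of one year gives $\ee{60}$~GeV$^2$ for $\prt_Tb_{X,Y}$ and
$\ee{59}$~GeV$^2$ for $\prt_Tb_Z$.

The gradients of $b_T$ have the annual means
\begin{displaymath}
\overline{S^X}=\tfrac12\beta R\,\prt_yb^T,\qquad
\overline{S^Y}=-\tfrac12\beta R\cos\eta\,\prt_Xb^T .
\end{displaymath}
The constant equatorial field is bounded\cite{heckel} at
$1.5\times\ee{31}$~GeV ($1\sigma$), which gives $\ee{53}$~GeV$^2$. This last
estimate assumes roughly even seasonal coverage and no cancellation against
$\bar b^J$.

\subsubsection{The field strength of $a_\mu$}
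With $M$ in atomic mass units, the differences in $(Z/M,N/M)$ are
$(-0.0158,0.0133)$ for Be--Ti and $(-0.0380,0.0359)$ for Be--Al. We use the
smaller magnitude in each pair, so that each bound applies to either $f^{ep}$
or $f^n$. One atomic mass unit times $\ee{15}$~m/s$^2$ equals
$2.05\times\ee{48}$~GeV$^2$.

A uniform $\vec E$ produces a space-fixed differential acceleration. For
Be--Ti this is below $8.8\times\ee{15}$~m/s$^2$ at 95\%
confidence,\cite{schlamminger} so Eq.~(\ref{force}) gives
$|E_{X,Y}|<1.4\times\ee{45}$~GeV$^2$. The component $E_Z$ produces a steady
northward signal, reduced by the cosine of the latitude $47.7^\circ$. The
Be--Al result\cite{wagner} $(-1.2\pm2.2)\times\ee{15}$~m/s$^2$ gives
$|E_Z|<4.8\times\ee{46}$~GeV$^2$.

The component $B_Z$ imitates an attraction to the Sun. We have
$\vec\beta\times\hat Z=-\beta(c\cos\eta,s,0)$, while the equatorial part of
the unit vector toward the Sun is $(c,s\cos\eta)$. A fit to the daily solar
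modulation therefore returns the projection
\begin{displaymath}
\frac{\beta|B_Z|\cos\eta}{c^2+s^2\cos^2\eta}\ \ge\ \beta|B_Z|\cos\eta ,
\end{displaymath}
with the same sign in every season. The 95\% limit $2.1\times\ee{13}$ on the
Be--Al E\"otv\"os parameter toward the Sun\cite{ross} corresponds to
$1.24\times\ee{15}$~m/s$^2$. Hence $|B_Z|<\nn{8}{43}$~GeV$^2$.

For $B_X$ and $B_Y$ we use the quartz gyroscopes of Gravity Probe
B.\cite{gpb} Their drifts differ from general relativity by
$4.3\pm18.3$~mas/yr north--south and $2.0\pm7.2$~mas/yr west--east. The spins
point toward IM Pegasi, at right ascension $343.3^\circ$ and declination
$16.8^\circ$. The east and north unit vectors there are
\begin{displaymath}
\hat e=(0.288,0.958,0),\qquad \hat n=(-0.277,0.083,0.957).
\end{displaymath}
The extra drift is $\vec\omega_L\cdot\hat n$ eastward and
$-\vec\omega_L\cdot\hat e$ northward. It follows that
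$|\omega_L^X|<60$~mas/yr and $|\omega_L^Y|<43$~mas/yr. Quartz has
$Z/M\simeq N/M\simeq0.50$, and 1~mas/yr equals $1.01\times\ee{40}$~GeV.
Equation~(\ref{larmor}) then gives $|B_X|<2.3\times\ee{38}$~GeV$^2$ and
$|B_Y|<1.7\times\ee{38}$~GeV$^2$.

\subsubsection{Summary of bounds}
Table~\ref{boundtable} compares these results with the best entry of
Ref.~\refcite{lane} for each derivative. The time derivatives of $b_\mu$ and
the diagonal gradients had no entry there.

\begin{table}
\tbl{Bounds on derivatives in GeV$^2$. ``Old'' is the base-ten logarithm of
the best entry in Ref.~\protect\refcite{lane}, with its parentheses retained.
New entries in parentheses require the nuclear model (proton) or the extra
assumptions stated in the text (electron). The new electron and proton
entries for $f_{\mu\nu}=2\prt_{[\mu}a_{\nu]}$ both refer to $f^{ep}$.}
{\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c||cc|cc|cc}
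 & \multicolumn{2}{c|}{Electron} & \multicolumn{2}{c|}{Proton}
 & \multicolumn{2}{c}{Neutron}\\
Derivative & Old & New & Old & New & Old & New\\ \hline
$f_{TX}$, $f_{TY}$ & $-29$ & $\nn{2}{45}$ & -- & $\nn{2}{45}$ & $-26$ & $\nn{2}{45}$\\
$f_{TZ}$ & $-29$ & $\nn{5}{46}$ & -- & $\nn{5}{46}$ & $-27$ & $\nn{5}{46}$\\
$f_{YZ}$ & $-34$ & $\nn{3}{38}$ & $-33$ & $\nn{3}{38}$ & $-33$ & $\nn{3}{38}$\\
$f_{ZX}$ & $-34$ & $\nn{2}{38}$ & $-33$ & $\nn{2}{38}$ & $-33$ & $\nn{2}{38}$\\
$f_{XY}$ & $-32$ & $\nn{8}{43}$ & $-28$ & $\nn{8}{43}$ & $-29$ & $\nn{8}{43}$\\
$\mathrm{div}\,\vec a$ & $(-21)$ & no effect & $(-11)$ & no effect & $(-11)$ & no effect\\ \hline
$\prt_Xb_T$, $\prt_Yb_T$ & $(-34)$ & $(\ee{53})$ & $(-33)$ & $(\ee{52})$ & $(-33)$ & $\nn{8}{54}$\\
$\prt_Zb_T$ & $(-32)$ & $(\ee{53})$ & $(-28)$ & $(\ee{52})$ & $(-29)$ & $\nn{2}{53}$\\ \hline
$\prt_{(Y}b_{Z)}$, $\prt_{(Z}b_{X)}$ & $(-29)$ & $\ee{56}$ & -- & $(\ee{56})$ & $(-26)$ & $\nn{2}{57}$\\
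$\prt_{(X}b_{Y)}$ & $(-29)$ & $\ee{56}$ & -- & $(\ee{56})$ & $(-27)$ & $\nn{4}{58}$\\
$\prt_{[Y}b_{Z]}$, $\prt_{[Z}b_{X]}$ & $(-29)$ & $\ee{56}$ & $-20$ & $(\ee{56})$ & $(-26)$ & $\nn{2}{57}$\\
$\prt_{[X}b_{Y]}$ & $(-29)$ & $\ee{56}$ & $-20$ & $(\ee{55})$ & $(-27)$ & $\nn{5}{57}$\\
$\prt_Xb_X$, $\prt_Yb_Y$ & -- & $\ee{56}$ & -- & $(\ee{56})$ & -- & $\nn{6}{58}$\\
$\prt_Zb_Z$ & -- & $\ee{56}$ & -- & -- & -- & --\\ \hline
$\prt_Tb_X$, $\prt_Tb_Y$ & -- & $\ee{60}$ & -- & $(\ee{61})$ & -- & $\nn{7}{63}$\\
$\prt_Tb_Z$ & -- & $\ee{59}$ & -- & -- & -- & --\\
$\prt_Tb_T$ & -- & -- & -- & $(\ee{57})$ & -- & $\nn{8}{59}$
\end{tabular}}
\label{boundtable}
\end{table}

These bounds have three limitations. First, they hold for one derivative at a
time, and some combinations escape them. Examples are a gradient normal to
the ecliptic, and the normal component of $\mathrm{curl}\,\vec b$ when it is
tuned against $\bar b^T$. Second, the maser does not sense $b_Z$, so we have
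no bound on derivatives of the nucleon $b_Z$ alone. We also have none on the
electron $\prt_Tb_T$. Third, the bounds on $b_\mu$ rely on
Eq.~(\ref{linear}). They do not cover profiles whose derivatives change
appreciably around Earth's orbit, such as those of Ref.~\refcite{kl}.

\end{document}
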